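\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\M}{\mathsf M}

\begin{document}

\title{Breadth of a lattice and powers of completely monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the powers that preserve complete monotonicity on an arbitrary lattice, finite or infinite. Baslingker and Dan showed that on a finite lattice every $\alpha\ge d_{max}-1$ does so, where $d_{max}$ is the largest number of covers of an element, and that this is sharp for distributive lattices. We prove that on every lattice the threshold lies between $b-1$ and $2b-1$, where $b$ is the breadth. Some non-integer power preserves complete monotonicity if and only if $b$ is finite. For finite lattices we also replace $d_{max}$ by a homological invariant which never exceeds it. This gives the exact set of exponents, $\N\cup[b-1,\infty)$, for all finite semimodular and semidistributive lattices. That formula fails in general: the threshold can be $3/2$, and it can exceed $(1+\varepsilon)b$ for arbitrarily large $b$. As an application, we obtain a criterion for partial divisibility of random closed sets in which the size of the underlying space plays no role.
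\end{abstract}

\maketitle

\section{Introduction}

Complete monotonicity is the condition that identifies the transforms of positive measures, whether on the half-line, on a semigroup or on a space of sets (see Chapter~4 of~\cite{BCR}). A product of completely monotone (c.m.) functions corresponds to a convolution of measures, so the positive integer powers of a c.m.\ function are c.m. A non-integer power corresponds to a fractional convolution power, which need not be positive.

In finite-dimensional problems of this kind there is often a threshold beyond which all powers are admissible. The model result is due to FitzGerald and Horn~\cite{FH}: for Hadamard powers of $n\times n$ positive semi-definite matrices with non-negative entries, the threshold is $n-2$. For distribution functions on $\R^d$ it is $d-1$; see Ressel~\cite{Ressel} for a description of all functions that operate on them. In this article we look for the quantity that plays the role of the dimension on a general lattice. The problem comes from the theory of random sets.

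\subsection{Void functionals of random closed sets}
Let $\XX$ be a random closed set in a locally compact, second countable Hausdorff space $E$. Its \emph{void functional} is
\[
V_\XX(K):=\mathbb P\{\XX\cap K=\emptyset\},\qquad K\subseteq E\text{ compact}.
\]
By Choquet's theorem (Theorem 1.1.29 of~\cite{Molchanov}), a $[0,1]$-valued function $V$ on the compact sets is a void functional exactly when $V(\emptyset)=1$, $V(K_n)\uparrow V(K)$ whenever $K_n\downarrow K$, and $V$ is c.m.\ on the lattice of compact sets, in the sense recalled below.

Following Baslingker and Dan~\cite{BD}, we say that $\XX_\alpha$ \emph{exists} if $V_\XX^\alpha$ is a void functional. One may think of $\XX_\alpha$ as the union of $\alpha$ independent copies of $\XX$. The first two conditions in Choquet's theorem pass to all positive powers, so only complete monotonicity is at issue. Theorem~3 of~\cite{BD} states that $\XX_\alpha$ exists for $\alpha\ge n-1$ when $E$ has $n$ points, and that $n-1$ cannot be lowered.

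\subsection{General set-up of lattices}
Throughout, $\N=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and exponents $\alpha$ are positive. Let $\LL$ be a lattice. For $x,x_1,\ldots,x_n\in\LL$ and $J\subseteq[n]$, write $x\vee x_J$ for the join of $x$ and all $x_j$ with $j\in J$. A function $f:\LL\to[0,\infty)$ is \emph{completely monotone} if
\[
\Delta_{x_n}\cdots\Delta_{x_1}f(x):=\sum_{J\subseteq[n]}(-1)^{|J|}f(x\vee x_J)\ge0
\]
for every $n\in\N$ and every choice of $x,x_1,\ldots,x_n$. Put
\[
S(\LL):=\{\alpha>0: f^\alpha\text{ is c.m.\ for every c.m.\ function $f$ on }\LL\}.
\]
The \emph{critical exponent} $\alpha^*(\LL)\in[0,\infty]$ is the supremum of $(0,\infty)\setminus S(\LL)$, with $\sup\emptyset=0$.

For finite $\LL$, let $d_{max}$ be the largest number of elements covering a single element. The main theorem of Baslingker and Dan (Theorem~6 of~\cite{BD}) is that
\begin{equation}\label{eq:BD}
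S(\LL)\supseteq\N\cup\{\alpha>0:\alpha\ge d_{max}-1\},\quad\text{with equality if $\LL$ is distributive.}
\end{equation}
To our knowledge this is the best general result available. Example~9 of~\cite{BD} shows that equality can fail without distributivity, and that an element may have infinitely many covers while $\alpha^*=1$. Thus $d_{max}$ does not give even the order of magnitude of the critical exponent.

This leads to the \textbf{question}: which feature of a lattice controls $\alpha^*(\LL)$, and for which lattices is $\alpha^*(\LL)$ finite? We show that the answer is the breadth (see Theorem~\ref{thm:breadth}).

Call $x_1,\ldots,x_k\in\LL$ \emph{join-independent} if $x_i\not\le\bigvee_{j\ne i}x_j$ for every $i$, and \emph{meet-independent} if $x_i\not\ge\bigwedge_{j\ne i}x_j$ for every $i$. By convention a single element is independent in both senses. The \emph{breadth} $b(\LL)\in\N\cup\{\infty\}$ is the supremum of the sizes of join-independent families. If $x_1,\ldots,x_k$ are join-independent and $k\ge2$, then the elements $y_i=\bigvee_{j\ne i}x_j$ are meet-independent, because $x_i\le\bigwedge_{j\ne i}y_j$ and $x_i\not\le y_i$. Together with the dual statement, this gives the familiar fact that $b(\LL)$ is also the supremum of the sizes of meet-independent families.

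\section{Main results}
We begin with the statement for random sets. The second subsection contains the theorems on lattices, and the third contains examples which show how far those theorems can be improved.

\subsection{Results on random sets}
For a non-empty family $\cA$ of closed subsets of $E$, let $b(\cA)$ be the supremum of those $k$ for which $\cA$ has $k$ members none of which is contained in the union of the others. The value $k=1$ is always allowed.

\begin{theorem}\label{thm:sets}
Let $E$ be a locally compact, second countable Hausdorff space, and let $\cA$ be a non-empty family of closed subsets of $E$.
\begin{enumerate}
\item If $\XX$ is a random closed set with values in $\cA$, then $\XX_\alpha$ exists for all $\alpha\ge2b(\cA)-1$.
\item For every integer $2\le n\le b(\cA)$ there is a random closed set $\XX$ with values in $\cA$ such that $\XX_\alpha$ exists for no non-integer $\alpha<n-1$.
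\end{enumerate}
\end{theorem}

In particular, there is a non-integer $\alpha$ which works for all $\cA$-valued random sets if and only if $b(\cA)<\infty$. Neither $E$ nor $\cA$ has to be finite.

\subsection{Results in the setting of lattices}
Our main result holds with no assumption on the lattice.

\begin{theorem}\label{thm:breadth}
Let $\LL$ be a lattice, finite or infinite, and let $b=b(\LL)$.
\begin{enumerate}
\item If $f$ is c.m.\ on $\LL$, then $f^\alpha$ is c.m.\ whenever $\alpha\in\N$ or $\alpha\ge2b-1$.
\item For every integer $2\le n\le b$ there is a c.m.\ function $f$ on $\LL$ such that $f^\alpha$ is c.m.\ for no non-integer $\alpha<n-1$.
\end{enumerate}
Consequently
\[
b-1\le\alpha^*(\LL)\le2b-1,
\]
and $S(\LL)=\N$ if and only if $b=\infty$.
\end{theorem}

Part (2) carries the uniform singleton example of~\cite{BD} over to a general lattice. The substance is in part (1). The proof of~\eqref{eq:BD} uses the integral identity of FitzGerald and Horn, at the cost of one unit of the exponent for each cover. We show instead that $f^{k+1}/(z+f)$ is c.m.\ for all $z>0$ and all integers $k\ge2b-1$, and then integrate in $z$.

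Our second bound removes the factor $2$ for many finite lattices. For $x<y$, let $\widetilde H_j(x,y)$ be the reduced rational homology of the simplicial complex of chains in the open interval $(x,y)$. An empty interval has $\widetilde H_{-1}=\Q$. For a finite lattice with at least two elements, define
\[
h(\LL):=\max\{i:\widetilde H_{i-2}(x,y)\ne0\text{ for some }x<y\}.
\]
Let $\ell(\LL)$ be the \emph{length} of $\LL$, that is, the largest cardinality of a chain minus one.

\begin{theorem}\label{thm:homology}
Let $\LL$ be a finite lattice with at least two elements. If $f$ is c.m.\ on $\LL$, then $f^\alpha$ is c.m.\ for all $\alpha\ge h(\LL)-1$. Moreover, $h(\LL)\le\min\{d_{max},\ell(\LL)\}$.
\end{theorem}

A finite lattice is \emph{upper semimodular} if $y\vee z$ covers or equals $x\vee z$ whenever $y$ covers $x$. It is \emph{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$. \emph{Lower semimodular} and \emph{join-semidistributive} are the dual notions.

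\begin{corollary}\label{cor:exact}
Let $\LL$ be a finite lattice which is upper semimodular, lower semimodular, meet-semidistributive or join-semidistributive. Then
\[
S(\LL)=\N\cup\{\alpha>0:\alpha\ge b(\LL)-1\}.
\]
\end{corollary}

The corollary covers all finite modular lattices and all finite geometric lattices. Its proof shows that $b(\LL)=d_{max}$ for distributive lattices with at least two elements. Thus both halves of~\eqref{eq:BD} are special cases of Theorem~\ref{thm:homology} and Corollary~\ref{cor:exact}.

\subsection{Examples related to the results in previous subsections}
We first compare Corollary~\ref{cor:exact} with~\eqref{eq:BD} on two classical geometric lattices.

\begin{example}
Let $n\ge2$. The lattice of subspaces of $\F_q^n$ has breadth $n$, so $\alpha^*=n-1$ for every $q$. The bound in~\eqref{eq:BD} is $q+q^2+\cdots+q^{n-1}$. The lattice of partitions of $[n]$ has breadth $n-1$, so $\alpha^*=n-2$. The bound in~\eqref{eq:BD} is $\binom n2-1$.
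\end{example}

\medskip\noindent\textit{A non-integer critical exponent.}
Let $\Gamma$ be a simplicial complex with vertex set $W$, where $\emptyset\in\Gamma$ and $W\notin\Gamma$. We write $\LL(\Gamma)$ for the lattice $\Gamma\cup\{W\}$ ordered by \emph{reverse} inclusion. Its join is intersection and its least element is $W$. For $2\le n\le\infty$, let $\LL_n$ be the lattice obtained in this way from the complete bipartite graph $K_{2,n}$, with $K_{2,\infty}$ countable.

\begin{theorem}\label{thm:threehalves}
The lattices $\LL_n$ have breadth $2$, and
\[
S(\LL_\infty)=\{1\}\cup[3/2,\infty).
\]
Moreover, $\alpha^*(\LL_n)\uparrow3/2$ as $n\to\infty$. In particular, the critical exponent of a finite lattice need not be an integer.
\end{theorem}

\medskip\noindent\textit{Examples related to Theorem~\ref{thm:breadth}.}
One might still hope for an upper bound of the form $b+o(b)$. The next result rules this out.

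\begin{theorem}\label{thm:excess}
There is $\varepsilon>0$ such that for every sufficiently large $b$ some finite lattice $\LL$ of breadth at most $b$ has $\alpha^*(\LL)>(1+\varepsilon)b$.
\end{theorem}

The best asymptotic constant in Theorem~\ref{thm:breadth}(1) therefore lies in $(1,2]$. We do not determine it. Our last example shows that Theorem~\ref{thm:breadth} is not a consequence of Theorem~\ref{thm:homology}, even for finite lattices.

\begin{proposition}\label{prop:tall}
For every integer $\ell\ge2$ there is a finite lattice $\LL$ with $b(\LL)\le2$ and $h(\LL)=\ell$. For this lattice $\alpha^*(\LL)\le3$, while $d_{max}\ge\ell$.
\end{proposition}

\medskip\noindent\textit{Outline of the rest of the paper.}
Section~\ref{sec:breadth} contains the proofs of Theorems~\ref{thm:breadth} and~\ref{thm:sets}, which are elementary. In Section~\ref{sec:homology} we attach a monomial ideal to a c.m.\ function and deduce Theorem~\ref{thm:homology} and Corollary~\ref{cor:exact}. Theorems~\ref{thm:threehalves} and~\ref{thm:excess} are proved in Section~\ref{sec:examples}, and Proposition~\ref{prop:tall} in Section~\ref{sec:tall}.

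\section{Proofs of Theorems~\ref{thm:sets} and~\ref{thm:breadth}}\label{sec:breadth}

Let $\LL$ be a finite lattice with M\"obius function $\mu$. For a real or complex function $g$ on $\LL$, put $\M g(x):=\sum_{y\ge x}\mu(x,y)g(y)$. By M\"obius inversion, $\M g$ is the unique function satisfying
\[
g(x)=\sum_{y\ge x}\M g(y),\qquad x\in\LL.
\]
On any lattice, the indicator $e_y(x):=\mathbf 1\{x\le y\}$ satisfies $e_y(x\vee x')=e_y(x)e_y(x')$. Hence
\begin{equation}\label{eq:indicator}
\Delta_{x_n}\cdots\Delta_{x_1}e_y(x)=e_y(x)\prod_{i=1}^n(1-e_y(x_i)),
\end{equation}
and $e_y$ is c.m. If $\LL$ is finite and $x_1,\ldots,x_d$ are all the covers of $x$, then the right side of~\eqref{eq:indicator}, with $n=d$, is $\mathbf 1\{y=x\}$. Since $g=\sum_y\M g(y)e_y$, we get
\begin{equation}\label{eq:covers}
\M g(x)=\sum_{J\subseteq[d]}(-1)^{|J|}g(x\vee x_J).
\end{equation}
These identities give the following criterion, which is Proposition~7 of~\cite{BD}:
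\begin{equation}\label{eq:criterion}
g\text{ is c.m.\ on the finite lattice }\LL\iff\M g\ge0.
\end{equation}

Now fix a c.m.\ function $f$ on a finite lattice $\LL$, and write $p:=\M f\ge0$ and $p_k:=\M(f^k)$ for $k\in\N$. As $e_ye_{y'}=e_{y\wedge y'}$, we have
\begin{equation}\label{eq:pk}
p_k(x)=\sum_{y_1\wedge\cdots\wedge y_k=x}p(y_1)\cdots p(y_k)\ge0.
\end{equation}
Define an operator $N$ on functions $v:\LL\to\R$ by
\[
Nv(x):=\sum_{y>x}v(y)\sum_{y':\,y\wedge y'=x}p(y').
\]
Its coefficients are non-negative, and $Nv(x)$ involves only the values of $v$ strictly above $x$. For every $g:\LL\to\R$,
\begin{equation}\label{eq:product}
\M(fg)(x)=\sum_{y\wedge y'=x}\M g(y)\,p(y')=f(x)\,\M g(x)+N(\M g)(x),
\end{equation}
where the first term on the right collects the pairs with $y=x$.

The breadth enters only through the next lemma. The double counting in its proof is the one behind the sampling lemma of G\"artner and Welzl~\cite{GW}, applied here separately to each value of the meet.

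\begin{lemma}\label{lem:sampling}
Let $b=b(\LL)$, and let $k\ge2b-1$ be an integer. Then $Np_k(x)\le f(x)p_k(x)$ for all $x\in\LL$.
\end{lemma}

\begin{proof}
Consider the tuples $(y_1,\ldots,y_{k+1})$ with meet $x$, and give each the weight $p(y_1)\cdots p(y_{k+1})$. Their total weight is $p_{k+1}(x)$. Call an index $i$ \emph{essential} for such a tuple if $\bigwedge_{j\ne i}y_j>x$, or equivalently if $y_i\not\ge\bigwedge_{j\ne i}y_j$. The entries at the essential indices are meet-independent, so each tuple has at most $b$ essential indices.

By~\eqref{eq:pk} and the definition of $N$, the tuples for which $k+1$ is essential have total weight $Np_k(x)$. By symmetry the same is true for every other index. Summing over the indices and using~\eqref{eq:product}, we obtain
\[
(k+1)Np_k(x)\le b\,p_{k+1}(x)=b\,f(x)p_k(x)+b\,Np_k(x).
\]
The lemma follows because $k+1-b\ge b$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
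Let $k\ge2b(\LL)-1$ be an integer and let $z>0$. Then $f^{k+1}/(z+f)$ is c.m.
\end{lemma}

\begin{proof}
Let $g:=zf^k/(z+f)$ and $v:=\M g$. Applying $\M$ to the identity $zg+fg=zf^k$ and using~\eqref{eq:product} gives
\begin{equation}\label{eq:recursion}
(z+f(x))\,v(x)=z\,p_k(x)-Nv(x),\qquad x\in\LL.
\end{equation}
We show that $|v|\le p_k$ by downward induction in $\LL$. Suppose that $|v(y)|\le p_k(y)$ for all $y>x$; this is vacuous when $x$ is the greatest element. Then $|Nv(x)|\le Np_k(x)$, so~\eqref{eq:recursion} and Lemma~\ref{lem:sampling} yield
\[
(z+f(x))\,|v(x)|\le z\,p_k(x)+Np_k(x)\le(z+f(x))\,p_k(x).
\]
This completes the induction. Finally, $f^{k+1}/(z+f)=f^k-g$ and $\M(f^k-g)=p_k-v\ge0$, so~\eqref{eq:criterion} applies.
\end{proof}

We now use Lemma~\ref{lem:resolvent} to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:breadth}]
We start with part (1) for finite $\LL$. Integer powers are c.m.\ by~\eqref{eq:pk}. A non-integer $\alpha\ge2b-1$ can be written as $k+\theta$, with an integer $k\ge2b-1$ and $0<\theta<1$. Euler's beta integral gives
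\[
u^{k+\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{u^{k+1}}{z+u}\,z^{\theta-1}\,dz,\qquad u\ge0.
\]
By Lemma~\ref{lem:resolvent}, this expresses $f^\alpha$ as an integral of c.m.\ functions against a positive measure. Hence $f^\alpha$ is c.m.

Next let $\LL$ be arbitrary and fix $x,x_1,\ldots,x_n\in\LL$. The finite set $\LL':=\{x\vee x_J:J\subseteq[n]\}$ is closed under joins and has least element $x$. It is therefore a lattice with the same joins as $\LL$, although its meets may differ. Join-independence and complete monotonicity refer only to joins, so $b(\LL')\le b$ and $f$ is c.m.\ on $\LL'$. The finite case gives
\[
\Delta_{x_n}\cdots\Delta_{x_1}f^\alpha(x)=\Delta_{x\vee x_n}\cdots\Delta_{x\vee x_1}f^\alpha(x)\ge0.
\]

For part (2), choose join-independent $x_1,\ldots,x_n$, and put
\[
x:=\bigwedge_{i=1}^nx_i,\qquad y_i:=\bigvee_{j\ne i}x_j,\qquad f:=\sum_{i=1}^ne_{y_i}.
\]
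The function $f$ is c.m.\ by~\eqref{eq:indicator}. We have $x\vee x_J\le y_i$ exactly when $i\notin J$, so $f(x\vee x_J)=n-|J|$. Given a non-integer $\alpha<n-1$, let $k$ be the integer with $k-2<\alpha<k-1$. Then $2\le k\le n$, and $\Delta_{x_k}\cdots\Delta_{x_1}f^\alpha(x)$ equals
\begin{equation}\label{eq:negative}
\sum_{j=0}^k(-1)^j\binom kj(n-j)^\alpha
=\alpha(\alpha-1)\cdots(\alpha-k+1)\int_{[0,1]^k}\Big(n-k+\sum_{i=1}^kt_i\Big)^{\alpha-k}dt<0.
\end{equation}
For real $n>k$, the identity is the fundamental theorem of calculus applied $k$ times, and the case $n=k$ follows by monotone convergence. The sign is negative because $\alpha-k+1$ is the only negative factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
For compact $K$, let $H(K):=\{F\in\cA:F\cap K\ne\emptyset\}$. Then $H(K\cup K')=H(K)\cup H(K')$, and $V_\XX(K)=\mathbb P\{\XX\notin H(K)\}$ depends only on $H(K)$. Fix compact sets $K_0,\ldots,K_n$. The sets $H(K_0\cup\bigcup_{j\in J}K_j)$, $J\subseteq[n]$, form a finite lattice whose join is union, and $H(K)\mapsto V_\XX(K)$ is a c.m.\ function on it.

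Suppose that $H(C_1),\ldots,H(C_k)$ are join-independent, with $k\ge2$. Choose $F_i\in H(C_i)\setminus\bigcup_{j\ne i}H(C_j)$ for each $i$. A point of $F_i\cap C_i$ belongs to no $F_j$ with $j\ne i$, so $k\le b(\cA)$. Theorem~\ref{thm:breadth} now gives $\Delta_{K_n}\cdots\Delta_{K_1}V_\XX^\alpha(K_0)\ge0$ for $\alpha\ge2b(\cA)-1$. Part (1) follows from Choquet's theorem.

For part (2), take $F_1,\ldots,F_n\in\cA$ and points $a_i\in F_i\setminus\bigcup_{j\ne i}F_j$. If $\XX$ is uniform on $\{F_1,\ldots,F_n\}$, then $V_\XX(\{a_j:j\in J\})=(n-|J|)/n$. By~\eqref{eq:negative}, $V_\XX^\alpha$ is not c.m.\ for any non-integer $\alpha<n-1$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:homology} and Corollary~\ref{cor:exact}}\label{sec:homology}

In this section $\LL$ is finite. For $x\in\LL$ with covers $x_1,\ldots,x_d$, put $\LL^x:=\{x\vee x_J:J\subseteq[d]\}$. We need two lemmas, both of which assemble known facts. The first is a form of the crosscut theorem.

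\begin{lemma}\label{lem:crosscut}
Let $x<y$. The interval $(x,y)$ is homotopy equivalent to $(x,y)\cap\LL^x$. It is contractible if $y\notin\LL^x$.
\end{lemma}

\begin{proof}
For $z>x$, let $\rho(z)$ be the join of the covers of $x$ lying below $z$. The map $\rho$ is order-preserving, satisfies $x<\rho(z)\le z$, and sends $(x,y)$ onto $(x,y)\cap\LL^x$. An order-preserving self-map of a poset with $\rho(z)\le z$ for all $z$ is a homotopy equivalence onto its image (Corollary 10.12 of~\cite{Bjorner}). If $y\notin\LL^x$, then the image has the greatest element $\rho(y)$, so its complex of chains is a cone.
\end{proof}

Let $I$ be a non-zero proper monomial ideal in a polynomial ring $R$ over $\Q$, with minimal monomial generators $m_1,\ldots,m_d$. Its \emph{lcm-lattice} consists of the monomials $m_J:=\operatorname{lcm}(m_j:j\in J)$, $J\subseteq[d]$, ordered by divisibility, with $m_\emptyset=1$. Gasharov, Peeva and Welker (Theorem 2.1 of~\cite{GPW}) proved that for $i\ge1$ the $i$-th Betti number of $R/I$ is
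\begin{equation}\label{eq:GPW}
\beta_i(R/I)=\sum_{m\ne1}\dim\widetilde H_{i-2}(1,m),
\end{equation}
where the sum and the intervals are taken in the lcm-lattice. We combine this with the standard argument that Hilbert depth is at least depth (see~\cite{Uliczka}).

\begin{lemma}\label{lem:hilbert}
Let $h\in\N$, and suppose that $\widetilde H_{i-2}(1,m)=0$ for all $i>h$ and all $m\ne1$ in the lcm-lattice of $I$. Then there are $c_0,c_1,\ldots\ge0$ such that, as formal power series,
\[
P(t):=\sum_{J\subseteq[d]}(-1)^{|J|}t^{\deg m_J}=(1-t)^h\sum_{j\ge0}c_jt^j.
\]
\end{lemma}

\begin{proof}
Let $n$ be the number of variables. Counting the monomials outside $I$ by inclusion--exclusion shows that $R/I$ has Hilbert series $P(t)/(1-t)^n$. By~\eqref{eq:GPW}, the projective dimension $r$ of $R/I$ is at most $h$. By the Auslander--Buchsbaum formula, $R/I$ has depth $n-r$. As $\Q$ is infinite, there is a regular sequence on $R/I$ consisting of $n-r$ linear forms (for these two facts, see Sections 1.3 and 1.5 of~\cite{BH}).

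Passing to the quotient by a regular linear form multiplies the Hilbert series by $1-t$. Thus $P(t)/(1-t)^r$ is a Hilbert series, and has non-negative coefficients. Multiplication by $(1-t)^{-(h-r)}$ preserves this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Write $h=h(\LL)$. The complex of chains in $(x,y)$ has dimension at most $\ell(\LL)-2$, so $h\le\ell(\LL)$. An element of $\LL^x$ is determined by the set of covers of $x$ below it, so $\LL^x$ has length at most $d_{max}$. By Lemma~\ref{lem:crosscut}, $h\le d_{max}$.

We now show that $\M(f^\alpha)(x)\ge0$ for each $x\in\LL$. By continuity we may assume that $\alpha>h-1$ and that $p=\M f$ takes positive rational values. After multiplying $f$ by a constant, we may assume that these values are integers. The claim is clear if $x$ is the greatest element, so let $x$ have covers $x_1,\ldots,x_d$ with $d\ge1$.

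Introduce a variable $X_y$ for each $y\ge x$, and for $z\ge x$ define
\[
m(z):=\prod_{y\ge x,\ y\not\ge z}X_y^{p(y)}.
\]
Then
\[
m(x)=1,\qquad m(z\vee z')=\operatorname{lcm}(m(z),m(z')),\qquad\deg m(z)=f(x)-f(z).
\]
Since $p>0$, the monomial $m(z)$ divides $m(z')$ if and only if $z\le z'$. Consequently $m(x_1),\ldots,m(x_d)$ are the minimal generators of a monomial ideal whose lcm-lattice is isomorphic to $\LL^x$. By Lemmas~\ref{lem:crosscut} and~\ref{lem:hilbert},
\begin{equation}\label{eq:series}
\sum_{J\subseteq[d]}(-1)^{|J|}t^{f(x)-f(x\vee x_J)}=\sum_{j\ge0}c_j\,t^j(1-t)^h,\qquad c_j\ge0.
\end{equation}

For $u\in\R$, let $\varphi(u):=\max\{u,0\}^\alpha$ and $\nabla\varphi(u):=\varphi(u)-\varphi(u-1)$. Apply to~\eqref{eq:series} the linear functional which sends $t^j$ to $\varphi(f(x)-j)$. It is defined on all power series, because $\varphi(f(x)-j)=0$ for $j\ge f(x)$. In view of~\eqref{eq:covers}, the result is
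\[
\M(f^\alpha)(x)=\sum_{j\ge0}c_j\,\nabla^h\varphi(f(x)-j).
\]
As $\alpha>h-1$, the derivative $\varphi^{(h-1)}$ is continuous and non-decreasing on $\R$. Therefore
\[
\nabla^{h-1}\varphi(u)=\int_{[0,1]^{h-1}}\varphi^{(h-1)}(u-s_1-\cdots-s_{h-1})\,ds
\]
is non-decreasing (for $h=1$ this function is $\varphi$ itself). Hence $\nabla^h\varphi\ge0$ and $\M(f^\alpha)(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The one-element lattice is trivial. For any other finite lattice, Theorems~\ref{thm:breadth}(2) and~\ref{thm:homology} force $b(\LL)\le h(\LL)\le d_{max}$, and they give the asserted formula as soon as $h(\LL)\le b(\LL)$. Both $h$ and $b$ are unchanged when the order is reversed, so two cases suffice.

Let $\LL$ be upper semimodular, and suppose that $\widetilde H_{i-2}(x,y)\ne0$. By Lemma~\ref{lem:crosscut}, $y=x_1\vee\cdots\vee x_k$ for some covers $x_1,\ldots,x_k$ of $x$. Take $k$ minimal. These covers are then join-independent, so $k\le b(\LL)$. By semimodularity,
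\[
x<x_1<x_1\vee x_2<\cdots<x_1\vee\cdots\vee x_k=y
\]
is a maximal chain of $[x,y]$. All maximal chains in an interval of a finite semimodular lattice have the same length (see Section 3.3 of~\cite{Stanley}). So the complex of chains in $(x,y)$ has dimension $k-2$, and $i\le k\le b(\LL)$.

Let $\LL$ be meet-semidistributive, and let $x_1,\ldots,x_d$ be the covers of $x$, with $d\ge2$. Since $x_i\wedge x_j=x$ for $j\ne i$, repeated use of semidistributivity gives $x_i\wedge\bigvee_{j\ne i}x_j=x$. The covers are thus join-independent, and $h(\LL)\le d_{max}\le b(\LL)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:threehalves} and~\ref{thm:excess}}\label{sec:examples}

We begin with two observations about $\LL(\Gamma)$. First, if $\Gamma$ is finite, then M\"obius inversion gives
\begin{equation}\label{eq:complex}
\M g(\sigma)=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}g(\tau)\quad(\sigma\in\Gamma),\qquad
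\M g(W)=g(W)-\sum_{\sigma\in\Gamma}\M g(\sigma).
\end{equation}
Second, the breadth is bounded by a forbidden configuration.

\begin{lemma}\label{lem:complex}
Let $k\in\N$. If every set of $k+1$ vertices contains a $k$-element set which is not a face of $\Gamma$, then $b(\LL(\Gamma))\le k$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_1,\ldots,\sigma_{k+1}$ are join-independent. Choose $v_i\in(\bigcap_{j\ne i}\sigma_j)\setminus\sigma_i$. These vertices are distinct. Each $\sigma_i$ differs from $W$, so it is a face, and it contains $\{v_j:j\ne i\}$. This contradicts the hypothesis.
\end{proof}

Theorem~\ref{thm:threehalves} rests on the following inequality.

\begin{lemma}\label{lem:inequality}
Let $3/2\le\alpha<2$ and $\varphi(u)=u^\alpha$. Let $t,a_1,a_2,c_1,\ldots,c_n\ge0$, and put $C:=\sum_jc_j$ and $G(s):=\varphi(s+a_1)+\varphi(s+a_2)-\varphi(s)$. Then
\begin{equation}\label{eq:Q}
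Q:=\varphi(t+a_1+a_2+C)-G(t)-\sum_{j=1}^n\big(G(t+c_j)-G(t)\big)
\end{equation}
is non-negative.
\end{lemma}

\begin{proof}
By continuity we may assume that all the parameters are positive. The ratio
\[
\frac{G''(s)}{\varphi''(s)}=(1+a_1/s)^{\alpha-2}+(1+a_2/s)^{\alpha-2}-1
\]
increases with $s$. So $G$ is first concave and then convex on $[t,t+C]$, where either part may be absent. Let
\[
\kappa:=\max\Big\{G'(t),\ \frac{G(t+C)-G(t)}{C}\Big\}.
\]
The function $s\mapsto G(t+s)-G(t)-\kappa s$ vanishes at $0$ and has non-positive derivative there, so it is non-positive on the concave part. It is then non-positive at both ends of the convex part, and hence on all of $[0,C]$. It follows that
\[
Q\ge\varphi(t+a_1+a_2+C)-G(t)-\kappa C.
\]
If $\kappa C=G(t+C)-G(t)$, then the right side equals $\varphi(t+C+a_1+a_2)-G(t+C)$, which is non-negative by convexity of $\varphi$.

It remains to treat the case $\kappa=G'(t)$. Let $\psi(w):=(\alpha-1)(w/\alpha)^{\alpha/(\alpha-1)}$ be the Legendre transform of $\varphi$. Thus $\varphi(u)\ge wu-\psi(w)$ for $u,w\ge0$, with equality when $w=\varphi'(u)$, and $\psi'$ is the inverse function of $\varphi'$. Put $w:=\varphi'(t)$ and $\xi_i:=\varphi'(t+a_i)-w>0$. Then
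\[
\kappa=w+\xi_1+\xi_2,\qquad a_i=\int_0^{\xi_i}\psi''(w+r)\,dr.
\]
Use the Legendre inequality with slope $\kappa$ for $\varphi(t+a_1+a_2+C)$, and the case of equality for the three terms of $G(t)$. This gives
\begin{align*}
Q&\ge\kappa(t+a_1+a_2)-\psi(\kappa)-G(t)\\
&=\xi_2a_1+\xi_1a_2-\big[\psi(w+\xi_1+\xi_2)-\psi(w+\xi_1)-\psi(w+\xi_2)+\psi(w)\big]\\
&=\int_0^{\xi_1}\!\!\int_0^{\xi_2}\big[\psi''(w+r)+\psi''(w+s)-\psi''(w+r+s)\big]\,ds\,dr.
\end{align*}
Now $\psi''(u)$ is a positive multiple of $u^\beta$, where $\beta=(2-\alpha)/(\alpha-1)$. The assumption on $\alpha$ says precisely that $0<\beta\le1$. Hence $(w+r+s)^\beta\le(w+r)^\beta+(w+s)^\beta$, and the integrand is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threehalves}]
The graph $K_{2,n}$ has no triangle, and $\LL_n$ is not a chain. So $b(\LL_n)=2$ by Lemma~\ref{lem:complex}. By Theorem~\ref{thm:breadth}, $S(\LL_n)\cap(0,1]=\{1\}$.

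For $n<n'\le\infty$, embed $\LL_n$ in $\LL_{n'}$ by fixing the faces and sending the least element to the least element. This embedding preserves joins. Every c.m.\ function on $\LL_n$ is a non-negative combination of indicators $e_y$, so it extends to a c.m.\ function on $\LL_{n'}$. Also, every finite subset of $\LL_\infty$ lies in some $\LL_n$ with $n$ finite. Therefore the sets $S(\LL_n)$ decrease with $n$, and
\[
S(\LL_\infty)=\bigcap_{n<\infty}S(\LL_n).
\]
It is now enough to show that each $\alpha\ge3/2$ belongs to $S(\LL_n)$ for every finite $n$, and that each $\alpha\in(1,3/2)$ lies outside $S(\LL_n)$ for large $n$.

Let $n$ be finite. Since $\ell(\LL_n)=3$, Theorem~\ref{thm:homology} covers $\alpha\ge2$. Let $1<\alpha<2$ and $\varphi(u)=u^\alpha$, and let $f$ be c.m., with $p=\M f$. For a face $\sigma$ we have $\M(f^\alpha)(\sigma)\ge0$, by Theorem~\ref{thm:homology} applied to the Boolean lattice of subsets of an edge containing $\sigma$. Only $\M(f^\alpha)(W)$ remains.

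By~\eqref{eq:complex}, the derivative of $\M(f^\alpha)(W)$ with respect to $p(W)$ is $\varphi'(f(W))\ge0$. Its derivative with respect to $p(\sigma)$, for an edge $\sigma$, is $\varphi'(f(W))-\varphi'(f(\sigma))\ge0$. So it suffices to consider functions $p$ that vanish at $W$ and on the edges. Write $t=p(\emptyset)$, and let $a_1,a_2$ and $c_1,\ldots,c_n$ be the values of $p$ on the vertices in the two parts of $K_{2,n}$. Let $G$ be as in Lemma~\ref{lem:inequality}.

In the sum over $\Gamma$ in~\eqref{eq:complex}, the empty face and the two vertices of the first part together contribute $G(t)$. The $j$-th vertex of the second part and its two edges together contribute $G(t+c_j)-G(t)$. Thus $\M(f^\alpha)(W)$ is the quantity $Q$ in~\eqref{eq:Q}, which is non-negative for $\alpha\ge3/2$ by Lemma~\ref{lem:inequality}.

Finally let $1<\alpha<3/2$, so that $\gamma:=1/(\alpha-1)>2$. Take $t=0$, $a_1=a_2=1$ and $c_j=C/n$, where $C=2^\gamma-2$. Since $G(0)=2$ and $G'(0)=2\alpha$,
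\[
\lim_{n\to\infty}Q=(2+C)^\alpha-2-2\alpha C=\frac2\gamma\,(\gamma+2-2^\gamma)<0.
\]
Hence $\alpha\notin S(\LL_n)$ for large $n$.
\end{proof}

For Theorem~\ref{thm:excess} we take high Cartesian powers of one lattice of breadth $3$. That lattice comes from Tur\'an's triple system of density $5/9$ (see~\cite{Keevash}). What matters is that the density exceeds $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Let $n\ge6$ be a multiple of $3$. Split an $n$-element set $W$ into equal parts $W_0,W_1,W_2$, with indices taken modulo $3$. Let $\Gamma$ consist of all sets of size at most $2$, the triples meeting all three parts, and the triples with two points in some $W_i$ and one point in $W_{i+1}$.

Every four-point set contains either three points in one part, or two points in some $W_i$ and a point in $W_{i+2}$. It therefore contains a triple outside $\Gamma$, and $\LL:=\LL(\Gamma)$ has breadth at most $3$ by Lemma~\ref{lem:complex}. The number of triples in $\Gamma$ is
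\[
T_n=\Big(\frac n3\Big)^3+n\binom{n/3}{2}=\Big(\frac5{54}+o(1)\Big)n^3.
\]

Let $f(\sigma):=|\sigma|/n$ for $\sigma\in\LL$. This function is c.m., since $\M f$ equals $1/n$ on the vertices and $0$ elsewhere. For complex $s$, \eqref{eq:complex} gives
\[
\Lambda_n(s):=\M(e^{sf})(W)=e^s-\sum_{\sigma\in\Gamma}(e^{s/n}-1)^{|\sigma|}
=\sum_{\sigma\subseteq W,\ \sigma\notin\Gamma}(e^{s/n}-1)^{|\sigma|}.
\]
The last expression shows that $\Phi_n(s):=\Lambda_n(s)/s^3$ is entire, and that
\[
\Phi_n(0)=\frac{\binom n3-T_n}{n^3}\longrightarrow\frac4{54}\qquad(n\to\infty).
\]
The expression before it shows that for fixed $s\ne0$,
\[
\Phi_n(s)\longrightarrow\frac{e^s-1-s-s^2/2}{s^3}-\frac5{54}\qquad(n\to\infty).
\]
This limit tends to $-5/54$ as $s\to-\infty$. We can therefore fix first $s_0>1$ and then $n$ so that $\Phi:=\Phi_n$ satisfies $|\Phi(-s_0)|>|\Phi(0)|$. By continuity there are $0<A<B$, $0<\rho<1$ and $s_1>s_0$ such that
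\begin{equation}\label{eq:AB}
|\Phi(s)|\le A\quad\text{for }|s|=\rho,\qquad|\Phi(-s)|\ge B\quad\text{for }s_0\le s\le s_1.
\end{equation}
Choose $\eta>0$ so small that $\lambda:=(B/A)(\rho/s_1)^\eta>1$.

Let $r$ be a large even integer, and let $\LL^{\times r}$ be the product of $r$ copies of $\LL$. Each member of a join-independent family in $\LL^{\times r}$ fails to lie below the join of the others in some coordinate. One coordinate can serve at most three members in this way. Hence $b(\LL^{\times r})\le3r$.

The function $F(\sigma_1,\ldots,\sigma_r):=\sum_if(\sigma_i)$ is c.m.\ on $\LL^{\times r}$, because the coordinate projections preserve joins. Put $\mathbf w:=(W,\ldots,W)$. The M\"obius function of a product is the product of the M\"obius functions, so
\begin{equation}\label{eq:tensor}
\M(e^{sF})(\mathbf w)=\Lambda_n(s)^r=s^{3r}\Phi(s)^r.
\end{equation}

Choose $\theta\in(\eta r-2,\eta r]$ with $\theta-\frac12\in2\mathbb Z$, and put $\alpha:=3r+\theta$. For large $r$ we have $\theta>0$. Let $\mathcal H$ be the contour which runs from $-\infty$ to $-\rho$ below the negative axis, goes counterclockwise around $|s|=\rho$, and returns to $-\infty$ above the axis. Hankel's formula (Section 12.22 of~\cite{WW}) gives, with the principal branch of the power,
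\[
\frac{u^\alpha}{\Gamma(\alpha+1)}=\frac1{2\pi i}\int_{\mathcal H}e^{su}s^{-\alpha-1}\,ds,\qquad u>0,
\]
where $\Gamma(\cdot)$ is Euler's function. The formula also holds for $u=0$, since the antiderivative $-s^{-\alpha}/\alpha$ vanishes at both ends of the contour. Substitute the values of $F$ for $u$, apply $\M$, and use~\eqref{eq:tensor}. We obtain
\begin{align*}
\frac{\M(F^\alpha)(\mathbf w)}{\Gamma(\alpha+1)}
&=\frac1{2\pi i}\int_{\mathcal H}\Phi(s)^rs^{-\theta-1}\,ds\\
&=\frac{\rho^{-\theta}}{2\pi}\int_{-\pi}^{\pi}\Phi(\rho e^{i\omega})^re^{-i\theta\omega}\,d\omega
-\frac{\sin\pi\theta}{\pi}\int_\rho^\infty\Phi(-s)^rs^{-\theta-1}\,ds.
\end{align*}
Here $\sin\pi\theta=1$. The last integrand is non-negative, because $\Phi$ is real on the real axis and $r$ is even. By~\eqref{eq:AB} and $\theta\le\eta r$,
\[
\frac{\M(F^\alpha)(\mathbf w)}{\Gamma(\alpha+1)}
\le A^r\rho^{-\theta}-\frac{s_1-s_0}{\pi}B^rs_1^{-\theta-1}
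\le A^r\rho^{-\theta}\Big(1-\frac{s_1-s_0}{\pi s_1}\lambda^r\Big).
\]
This is negative for large $r$. Thus $F^\alpha$ is not c.m., and $\alpha^*(\LL^{\times r})\ge(3+\eta)r-2$. Given a large $b$, take the largest even $r$ with $3r\le b$. Then $r>b/3-2$, and the theorem follows with any $\varepsilon<\eta/3$.
\end{proof}

\section{Proof of Proposition~\ref{prop:tall}}\label{sec:tall}

We iterate Danzer's construction $2^{\mathcal K}$ from the theory of incidence complexes~\cite{Danzer}. We show by induction on $\ell\ge2$ that there are a finite set $W$ and an intersection-closed family $\cC$ of subsets of $W$, containing $\emptyset$ and $W$, with the following properties. Ordered by inclusion, $\cC$ is a lattice of length $\ell$ and breadth at most $2$, and the complex of chains in $(\emptyset,W)$ carries a non-zero reduced cycle of dimension $\ell-2$.

Such a cycle lies in the top dimension, so it is not a boundary. Hence $h(\cC)=\ell$, and the remaining assertions of the proposition follow from Theorems~\ref{thm:breadth} and~\ref{thm:homology}.

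For $\ell=2$, take all subsets of $\{1,2\}$ and the cycle $[\{1\}]-[\{2\}]$. Suppose that $(W,\cC)$ has been constructed for $\ell$. Put $W':=\F_2^W$, and for $A\subseteq W$ let $U_A$ be the subspace of vectors supported in $A$. Define
\[
\cC':=\{\emptyset\}\cup\{v+U_A:v\in W',\ A\in\cC\}.
\]
This family contains $W'$. It is closed under intersection, since a non-empty intersection of cosets of $U_A$ and $U_B$ is a coset of $U_{A\cap B}$. A strictly increasing chain of cosets gives a strictly increasing chain in $\cC$, and every chain in $\cC$ arises in this way. So $\cC'$ has length $\ell+1$.

We next bound the breadth. Suppose that $C_1,C_2,C_3\in\cC'$ are meet-independent. Then there are $v_1,v_2,v_3\in W'$ such that $v_j\in C_i$ exactly when $j\ne i$. In particular each $C_i$ is non-empty, say a coset of $U_{A_i}$. Since $v_2,v_3\in C_1$ and $v_1\notin C_1$, there is a coordinate $a\notin A_1$ with
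\[
v_1(a)\ne v_2(a)=v_3(a).
\]
As $v_1,v_3\in C_2$, we have $a\in A_2$. As $v_1,v_2\in C_3$, we have $a\in A_3$. Thus $A_2\cap A_3\not\subseteq A_1$. By symmetry $A_1,A_2,A_3$ are meet-independent in $\cC$, which is impossible. Hence $b(\cC')\le2$.

Finally, let $c=\sum_\sigma c_\sigma[A_1,\ldots,A_{\ell-1}]$ be the given cycle, where $\sigma$ runs over the chains $A_1\subsetneq\cdots\subsetneq A_{\ell-1}$ in $(\emptyset,W)$. Write $|v|$ for the number of non-zero coordinates of $v$, and define
\[
c':=\sum_{v\in W'}(-1)^{|v|}\sum_\sigma c_\sigma\big[\{v\},\,v+U_{A_1},\ldots,v+U_{A_{\ell-1}}\big].
\]
Distinct pairs $(v,\sigma)$ give distinct simplices, so $c'\ne0$. In the boundary of $c'$, the terms which retain the vertex $\{v\}$ cancel for each $v$, because $\partial c=0$. The terms which omit it cancel for each $\sigma$: choose $a\in A_1$, and pair $v$ with the vector obtained by changing its coordinate $a$. This reverses the sign $(-1)^{|v|}$ and leaves every coset $v+U_{A_i}$ unchanged. So $c'$ is a non-zero cycle of dimension $\ell-1$, and the induction is complete.\qed

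\begin{thebibliography}{99}

\bibitem{BD} J.~S. Baslingker and B. Dan. Partial divisibility of random sets and powers of completely monotone functions. arXiv:2312.02766, December 2023.

\bibitem{BCR} C. Berg, J.~P.~R. Christensen and P. Ressel. \emph{Harmonic Analysis on Semigroups}. Springer, 1984.

\bibitem{Bjorner} A. Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BH} W. Bruns and J. Herzog. \emph{Cohen--Macaulay Rings}. Revised edition, Cambridge University Press, 1998.

\bibitem{Danzer} L. Danzer. Regular incidence-complexes and dimensionally unbounded sequences of such, I. \emph{Ann. Discrete Math.}, 20:115--127, 1984.

\bibitem{FH} C.~H. FitzGerald and R.~A. Horn. On fractional Hadamard powers of positive definite matrices. \emph{J. Math. Anal. Appl.}, 61:633--642, 1977.

\bibitem{GW} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 25:569--590, 2001.

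\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker. The lcm-lattice in monomial resolutions. \emph{Math. Res. Lett.}, 6:521--532, 1999.

\bibitem{Keevash} P. Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}. Cambridge University Press, 2011.

\bibitem{Molchanov} I. Molchanov. \emph{Theory of Random Sets}. Second edition, Springer, 2017.

\bibitem{Ressel} P. Ressel. Functions operating on multivariate distribution and survival functions---with applications to classical mean-values and to copulas. \emph{J. Multivariate Anal.}, 105:55--67, 2012.

\bibitem{Stanley} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Second edition, Cambridge University Press, 2012.

\bibitem{Uliczka} J. Uliczka. Remarks on Hilbert series of graded modules over polynomial rings. \emph{Manuscripta Math.}, 132:159--168, 2010.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson. \emph{A Course of Modern Analysis}. Fourth edition, Cambridge University Press, 1927.

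\end{thebibliography}

\end{document}
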